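\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\legen}[2]{\genfrac{(}{)}{}{}{#1}{#2}}

\begin{document}

\title[Densities for the Fibonacci entry point]{A short proof of the
density formula for the Fibonacci entry point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entry point $Z(p)$ of a prime $p$ is the index of the first positive
Fibonacci number divisible by $p$. Cubre and Rouse proved a formula,
conjectured by Bruckman and Anderson, for the density of the primes with
$m \mid Z(p)$. We give a short proof in which one count covers every $m$
and both the split and the inert primes of $\Q(\sqrt{5})$. The field
degrees that enter come from the fact that no integer lies strictly
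between $2$ and $3$. The only deep result used is the Chebotarev density
theorem.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The Fibonacci numbers are given by $F_{0} = 0$, $F_{1} = 1$ and
$F_{k+1} = F_{k} + F_{k-1}$. Each prime $p$ divides some $F_{k}$ with
$k \geq 1$, and the least such $k$ is the \emph{entry point} $Z(p)$. Thus
$Z(7) = 8$, because the first multiple of $7$ among $F_{1}, F_{2}, \ldots$
is $F_{8} = 21$. It is classical that for $p \ne 5$ the entry point divides
$p - \epsilon_{p}$, where $\epsilon_{p} = \legen{p}{5}$.

For a positive integer $m$, write
\[
  \zeta(m) = \lim_{x \to \infty}
  \frac{\# \{ p \leq x : m \mid Z(p) \}}{\# \{ p \leq x \}}
\]
for the natural density of the primes whose entry point is a multiple of
$m$. Using a method of Hasse \cite{Hasse}, Lagarias \cite{Lagarias} showed
that $\zeta(2) = 2/3$. Bruckman and Anderson \cite[Conjecture 3.1]{BA}
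predicted the value for every $m$, and Cubre and Rouse \cite{CR} confirmed
their prediction. Our purpose is to give a simpler proof of this theorem.

\begin{thm}[Cubre and Rouse]
\label{main}
For every positive integer $m$, the density $\zeta(m)$ exists and
\[
  \zeta(m) = \rho(m) \prod_{q^{e} \| m} \frac{q^{2-e}}{q^{2} - 1},
  \qquad
  \rho(m) = \begin{cases}
    1 & \text{if } 10 \nmid m,\\
    5/4 & \text{if } m \equiv 10 \pmod{20},\\
    1/2 & \text{if } 20 \mid m,
  \end{cases}
\]
where $q$ runs over the prime factors of $m$.
\end{thm}

We know of two earlier routes to Theorem~\ref{main}. Cubre and Rouse study
the division points of a rational point on the torus $x^{2} - 5y^{2} = 1$.
They obtain the Galois groups at prime power level from a surjectivity
theorem of Jones and Rouse \cite{JR}, combine them by means of Frattini
subgroups and ramification, and make a separate count when $10 \mid m$.
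According to \cite{Cera}, Luo, Hong and Liu have applied a similar method
to other Lucas sequences.

The second route adapts Moree's work \cite{Moree} on multiplicative orders.
Sanna \cite{Sanna} carried it out for odd $m$, and Cera Da
Concei\c{c}\~ao \cite{Cera} for all $m$. These papers treat general Lucas
sequences and include error terms. They express the density as a double
series involving the M\"obius function and the degrees of Kummer
extensions, and they find the degrees from the classical criteria for a
binomial to be irreducible and to have abelian Galois group. One must then
decide which of the fields have a certain automorphism that detects inert
primes, and sum the split and inert contributions. For the Fibonacci
sequence and even $m$ there is also a change of sign in the number whose
order is studied.

Our proof takes one idea from each route and needs none of these auxiliary
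steps. From Moree we take the partition of the primes with $m \mid Z(p)$
according to the largest divisor $v$ of $(p - \epsilon_{p})/Z(p)$ that is
composed of primes dividing $m$. From \cite{CR, JR} we take the description
of an automorphism by a pair of residues $(a,b)$. Two observations make the
argument short. First, comparing absolute values shows in a few lines that
the relevant binomial is irreducible over a cyclotomic field, whatever its
degree. The Galois group is then cut out by the single relation
$(-1)^{b} = \chi(a)$, where $\chi$ is a character of conductor $20$.
Second, each part of Moree's partition is defined by one condition on $a$
and one on $b$, so it can be counted directly. Its density is
$c_{v}/(mv^{2})$ with $c_{v} \in \{0,1,2\}$, and $\rho(m)$ is the mean of
the $c_{v}$ with weights $v^{-2}$.

The same count yields the other conjecture of Bruckman and Anderson
\cite[Conjecture 2.1]{BA} settled in \cite{CR}. Here and below, $\varphi$
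is Euler's function.

\begin{thm}[Cubre and Rouse]
\label{second}
Let $q$ be a prime and let $s \geq t \geq 0$ be integers. The primes $p$
with $q^{s} \| p - \epsilon_{p}$ and $q^{t} \| Z(p)$ have density
$(q-2)/(q-1)$ if $s = 0$, and $\varphi(q^{t})/q^{2s}$ if $s \geq 1$.
\end{thm}

Section~\ref{back} lists the standard facts that we use.
Section~\ref{modp} interprets $Z(p)$ as a multiplicative order and sets up
the partition. The Galois groups are found in Section~\ref{galois}, and
Section~\ref{density} contains the count and the proofs of both theorems.

\section{Background}
\label{back}

Let $L/\Q$ be a finite Galois extension, $p$ a prime unramified in $L$,
and $\pp$ a prime ideal of $\mathcal{O}_{L}$ above $p$. The \emph{Artin
symbol} of $\pp$ is the automorphism $\sigma_{\pp}$ characterized by
$\sigma_{\pp}(y) \equiv y^{p} \pmod{\pp}$ for all $y \in \mathcal{O}_{L}$.
As $\pp$ runs over the ideals above $p$, it runs over a conjugacy class.

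\begin{thm}[Chebotarev; see \cite{IK}]
\label{cheb}
If $S \subseteq \Gal(L/\Q)$ is a union of conjugacy classes, then the
primes whose Artin symbols lie in $S$ have natural density $|S|/[L:\Q]$.
\end{thm}

We will apply this to a subset $S$ for which the condition
$\sigma_{\pp} \in S$ depends only on $p$, with finitely many exceptions.
Such a subset is a union of conjugacy classes, since by the theorem every
class occurs for infinitely many $p$. We also use the special case that
each reduced residue class modulo $N$ contains a set of primes of density
$1/\varphi(N)$.

Suppose that $L$ contains a primitive $N$th root of unity $\xi$. If
$p \nmid N$, then $X^{N} - 1$ has distinct roots modulo $\pp$. Hence $\xi$
has order $N$ modulo $\pp$, and $\sigma_{\pp}(\xi) = \xi^{p}$. If
$5 \mid N$, the Gauss sum
$\sqrt{5} = \sum_{r=1}^{4} \legen{r}{5} e^{2 \pi i r/5}$ shows that
$\sqrt{5} \in \Q(\xi)$ and that, for $\sigma \in \Gal(L/\Q)$,
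\begin{equation}
\label{gauss}
  \sigma(\xi) = \xi^{c} \quad \Longrightarrow \quad
  \sigma(\sqrt{5}) = \legen{c}{5} \sqrt{5}.
\end{equation}

\section{Connection between the entry point and multiplicative orders}
\label{modp}

Put
\[
  \tau = \frac{1 + \sqrt{5}}{2}, \qquad
  \tau' = \frac{1 - \sqrt{5}}{2} = -\tau^{-1}, \qquad
  \gamma = \frac{\tau}{\tau'} = -\tau^{2}.
\]
These are units. From now on $p$ denotes a prime other than $2$ and $5$,
and $\pp$ is any prime ideal above $p$ in a number field containing
$\sqrt{5}$. The first lemma is well known; see for example
\cite[Lemma 4.1]{Sanna}.

\begin{lem}
\label{order}
The order of $\gamma$ modulo $\pp$ is $Z(p)$, and it divides
$p - \epsilon_{p}$.
\end{lem}
\begin{proof}
Binet's formula reads $\sqrt{5}\, F_{k} = (\tau')^{k} (\gamma^{k} - 1)$, so
$p \mid F_{k}$ if and only if $\gamma^{k} \equiv 1 \pmod{\pp}$. By Euler's
criterion and quadratic reciprocity,
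$(\sqrt{5})^{p} \equiv \epsilon_{p} \sqrt{5} \pmod{\pp}$. The $p$th power
map modulo $\pp$ therefore fixes $\tau$ and $\tau'$ if $\epsilon_{p} = 1$,
and exchanges them otherwise. Thus
$\gamma^{p} \equiv \gamma^{\epsilon_{p}} \pmod{\pp}$.
\end{proof}

For positive integers $d \mid n$, define
\[
  \PP(n,d) = \{ p : n \mid p - \epsilon_{p} \text{ and }
  \gamma^{(p - \epsilon_{p})/n} \text{ has order } d
  \text{ modulo } \pp \}.
\]
By Lemma~\ref{order}, the choice of $\pp$ does not matter. Let $V_{m}$ be
the set of positive integers all of whose prime factors divide $m$. The
next lemma is Moree's partition \cite[proof of Proposition 1]{Moree}, as
adapted in \cite[Lemma 5.1]{Sanna}, expressed through the sets $\PP(n,d)$.

\begin{lem}
\label{partition}
The set of $p$ with $m \mid Z(p)$ is the disjoint union of the sets
$\PP(mv,m)$ for $v \in V_{m}$.
\end{lem}
\begin{proof}
If $p \in \PP(mv,m)$, then a power of $\gamma$ has order $m$ modulo $\pp$,
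so $m \mid Z(p)$. Conversely, suppose that $m \mid Z(p)$, and write
$p - \epsilon_{p} = I \cdot Z(p)$. The power $\gamma^{k}$ has order $m$
exactly when $k = u Z(p)/m$ for an integer $u$ prime to $m$. Since
\[
  \frac{p - \epsilon_{p}}{mv} = \frac{I}{v} \cdot \frac{Z(p)}{m},
\]
we have $p \in \PP(mv,m)$ if and only if $I/v$ is an integer prime to $m$.
This holds for exactly one $v \in V_{m}$.
\end{proof}

\section{Galois theory}
\label{galois}

The number $\gamma$ has the square root $i\tau$, which lies in a cyclotomic
field. The following lemma shows that no further root can be extracted in
such a field. The statement can also be obtained from Kummer theory. The
direct proof given here is in the spirit of Schinzel's lower bound
\cite{Schinzel} for the height of a totally real number, a bound attained
by $\tau$.

\begin{lem}
\label{irred}
Let $C$ be a cyclotomic field containing $i$ and $\sqrt{5}$. Then
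$X^{k} - i\tau$ is irreducible over $C$ for every $k \geq 1$.
\end{lem}
\begin{proof}
Take a monic factor in $C[X]$ of degree $d$, where $1 \leq d \leq k$, and
let $y$ be its constant term. All the roots have absolute value
$\tau^{1/k}$, so $w = y \bar{y} \in C$ equals $\tau^{2d/k}$. In particular,
$w$ is a unit.

Every $\sigma \in \Gal(C/\Q)$ commutes with complex conjugation, so
$\sigma(w) = |\sigma(y)|^{2}$ is positive. Also
$\sigma(w)^{k} = \sigma(\tau)^{2d} = \tau^{\pm 2d}$, and therefore
$\sigma(w) = w^{\pm 1}$. It follows that the algebraic integer $w + w^{-1}$
is rational, so it lies in $\Z$. But $1 < w \leq \tau^{2}$ gives
\[
  2 < w + w^{-1} \leq \tau^{2} + \tau^{-2} = 3,
\]
with equality on the right only for $w = \tau^{2}$. Hence $d = k$.
\end{proof}

Fix $n \geq 1$. Let $\xi$ be a primitive $(20n)$th root of unity, choose
$\theta$ with $\theta^{10n} = i\tau$, and put $L_{n} = \Q(\xi,\theta)$.
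Then $\theta^{20n} = \gamma$, so $L_{n}$ is the splitting field over $\Q$ of
\[
  (X^{20n} - \gamma)(X^{20n} - \gamma^{-1}) = X^{40n} + 3X^{20n} + 1.
\]
Lemma~\ref{irred} with $C = \Q(\xi)$ gives
$[L_{n} : \Q] = 10n\, \varphi(20n)$.

Given $\sigma \in \Gal(L_{n}/\Q)$, define $\epsilon = \pm 1$ by
$\sigma(\sqrt{5}) = \epsilon \sqrt{5}$. Then
$\sigma(\gamma) = \gamma^{\epsilon}$, so there are unique residues
$a \in (\Z/20n\Z)^{\times}$ and $b \in \Z/20n\Z$ with
\begin{equation}
\label{ab}
  \sigma(\xi) = \xi^{\epsilon a}, \qquad
  \sigma(\theta) = \xi^{b} \theta^{\epsilon}.
\end{equation}
This is the affine representation of \cite{CR, JR} in multiplicative
notation, applied to $\gamma$ in place of $\tau^{2}$. Let
\[
  \chi(a) = (-1)^{(a-1)/2} \legen{a}{5}.
\]
As the product of the quadratic characters of conductors $4$ and $5$, the
character $\chi$ has conductor $20$.

\begin{lem}
\label{group}
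The map $\sigma \mapsto (a,b)$ is a bijection from $\Gal(L_{n}/\Q)$ onto
the set of pairs with $(-1)^{b} = \chi(a)$.
\end{lem}
\begin{proof}
By \eqref{gauss}, $\epsilon = \legen{\epsilon a}{5} = \legen{a}{5}$. Thus
$(a,b)$ determines $\epsilon$, and then $\sigma$, so the map is injective.
We have $\sigma(i) = i^{\epsilon a} = \chi(a) i$. We also have
$i \sigma(\tau) = (i\tau)^{\epsilon}$, because $(i\tau)(i\tau') = 1$. Hence
\[
  \chi(a) (i\tau)^{\epsilon} = \sigma(i\tau) = \sigma(\theta)^{10n}
  = (-1)^{b} (i\tau)^{\epsilon},
\]
and so $(-1)^{b} = \chi(a)$. The number of pairs satisfying this relation
is $10n\, \varphi(20n) = [L_{n} : \Q]$, so all of them occur.
\end{proof}

\section{Density computations}
\label{density}

Both theorems follow from the next lemma. The use of a character sum to
account for a quadratic relation in a Galois group follows Lenstra, Moree
and Stevenhagen \cite{LMS}.

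\begin{lem}
\label{count}
For $d \mid n$, the set $\PP(n,d)$ has density
\[
  c \cdot \frac{\varphi(d)}{n \varphi(n)}, \qquad \text{where} \quad
  c = \begin{cases}
    1 & \text{if } 20 \nmid n,\\
    1 + (-1)^{n/d} & \text{if } 20 \mid n.
  \end{cases}
\]
\end{lem}
\begin{proof}
Let $p \nmid 10n$ be unramified in $L_{n}$, let $\pp$ be a prime ideal of
$L_{n}$ above $p$, and attach $\epsilon$, $a$ and $b$ to $\sigma_{\pp}$ as
in \eqref{ab}. Then $\epsilon a \equiv p \pmod{20n}$, and
$\epsilon = \epsilon_{p}$ by \eqref{gauss}. So $n \mid p - \epsilon_{p}$ if
and only if $a \equiv 1 \pmod{n}$. Since $\theta$ is a unit and
$\theta^{p} \equiv \xi^{b} \theta^{\epsilon} \pmod{\pp}$, in that case
\[
  \gamma^{(p - \epsilon_{p})/n} = \theta^{20(p - \epsilon_{p})}
  \equiv \xi^{20b} \pmod{\pp}.
\]
The right side has order $n/\gcd(b,n)$ modulo $\pp$. Therefore
$p \in \PP(n,d)$ if and only if $(a,b) \in A \times B$, where
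\begin{align*}
  A &= \{ a \in (\Z/20n\Z)^{\times} : a \equiv 1 \bmod n \},
  & |A| &= \varphi(20n)/\varphi(n),\\
  B &= \{ b \in \Z/20n\Z : \gcd(b,n) = n/d \},
  & |B| &= 20\, \varphi(d).
\end{align*}
By Lemma~\ref{group}, the number of automorphisms with
$(a,b) \in A \times B$ is
\[
  \sum_{a \in A} \sum_{b \in B} \frac{1 + \chi(a)(-1)^{b}}{2}.
\]
If $20 \nmid n$, then the conductor of $\chi$ does not divide $n$, so
$\chi$ is nontrivial on the group $A$ and $\sum_{a \in A} \chi(a) = 0$. If
$20 \mid n$, then $\chi = 1$ on $A$, and every $b \in B$ has the parity of
$\gcd(b,n) = n/d$. In both cases the sum equals $c|A||B|/2$. We divide by
$[L_{n} : \Q] = 10n\, \varphi(20n)$ and apply Theorem~\ref{cheb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
If $q^{s} \| p - \epsilon_{p}$, then the order of
$\gamma^{(p - \epsilon_{p})/q^{s}}$ modulo $\pp$ is the largest power of
$q$ dividing $Z(p)$. So the set in question is obtained from
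$\PP(q^{s},q^{t})$ by removing its primes with
$q^{s+1} \mid p - \epsilon_{p}$. The removed primes form
$\PP(q^{s+1},q^{t+1})$ if $t \geq 1$, and
$\PP(q^{s+1},q) \cup \PP(q^{s+1},1)$ if $t = 0$. No prime power is
divisible by $20$, so in either case Lemma~\ref{count} leaves the density
\[
  \frac{\varphi(q^{t})}{q^{s} \varphi(q^{s})}
  - \frac{q\, \varphi(q^{t})}{q^{s+1} \varphi(q^{s+1})}.
\]
This is $(q-2)/(q-1)$ for $s = 0$ and $\varphi(q^{t})/q^{2s}$ for
$s \geq 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $v \in V_{m}$ we have $\varphi(mv) = v \varphi(m)$. By
Lemma~\ref{count}, the set $\PP(mv,m)$ has density $c_{v}/(mv^{2})$, where
$c_{v} = 1$ if $20 \nmid mv$ and $c_{v} = 1 + (-1)^{v}$ if $20 \mid mv$.

To add these densities, fix $k \geq 1$. If $v \in V_{m}$ does not divide
$m^{k}$, then $q^{k} \mid v$ for some prime $q \mid m$, and every
$p \in \PP(mv,m)$ satisfies $p \equiv \pm 1 \pmod{q^{k}}$. The union of the
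sets $\PP(mv,m)$ with $v \nmid m^{k}$ thus has upper density at most
$\sum_{q \mid m} 2/\varphi(q^{k})$, which tends to $0$ as $k \to \infty$.
Only finitely many $v$ divide $m^{k}$, so Lemma~\ref{partition} shows that
$\zeta(m)$ exists and
\[
  \zeta(m) = \frac{1}{m} \sum_{v \in V_{m}} \frac{c_{v}}{v^{2}}.
\]
We compare this with the Euler product
\begin{equation}
\label{euler}
  \frac{1}{m} \sum_{v \in V_{m}} \frac{1}{v^{2}}
  = \frac{1}{m} \prod_{q \mid m} \frac{q^{2}}{q^{2} - 1}
  = \prod_{q^{e} \| m} \frac{q^{2-e}}{q^{2} - 1}.
\end{equation}
If $10 \nmid m$, then $20 \nmid mv$ for all $v \in V_{m}$, so every $c_{v}$
is $1$ and $\zeta(m)$ equals \eqref{euler}. Suppose that $10 \mid m$. The
even $v$ form the set $2V_{m}$, so they contribute one quarter of
\eqref{euler}, and they have $c_{v} = 2$. The odd $v$ contribute the other
three quarters, and they have $c_{v} = 1$ if $m \equiv 10 \pmod{20}$ and
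$c_{v} = 0$ if $20 \mid m$. The ratio of $\zeta(m)$ to \eqref{euler} is
therefore $\frac{2}{4} + \frac{3}{4} = \frac{5}{4}$ in the first case and
$\frac{2}{4} = \frac{1}{2}$ in the second.
\end{proof}

\end{document}
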